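\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{exm}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{({\mathbb C}^*)^n}}
\newcommand{\bone}{{\mathbf 1}}
\newcommand{\bz}{{\mathbf 0}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The Tangent Cone Theorem for Arrangements]
{A Short Proof of the Tangent Cone Theorem for Arrangements}
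\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Cohen and Suciu identifies the tangent cones at the identity of
the characteristic varieties of a complex hyperplane arrangement with the
resonance varieties of its Orlik-Solomon algebra. We deduce this from Stokes'
formula and the semicontinuity of the rank of a matrix. One argument gives both
inclusions, and shows that the exponential map matches the two varieties near
the origin. It requires no presentation of the fundamental group, no resolution
of singularities, and no Hodge theory or deformation functors.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\A=\{H_1,\dots,H_n\}$ be an arrangement of hyperplanes in $\C^\ell$,
central or not, and let $M$ be its complement. Much of the subject asks which
topological invariants of $M$ can be read off from the intersection poset
$L(\A)$. By work of Brieskorn~\cite{Br} and of Orlik and Solomon~\cite{OS}, the
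cohomology ring is one of them: it is the Orlik-Solomon algebra $A$, with
generators $a_1,\dots,a_n$. This note concerns another, the germ at the
identity of a characteristic variety.

Write $M'$ for the maximal abelian cover of $M$. The Alexander invariant
$B=H_1(M';\Z)$ is a finitely presented module over $\Lambda=\Z\Z^n$. The zero
set of its $k^{\text{th}}$ Fitting ideal is the {\em characteristic variety}
$V_k(\A)\subseteq\T$. Let $\cV_k(\A)\subseteq\C^n$ be the tangent cone of this
variety at $\bone=(1,\dots,1)$. On the combinatorial side, each $\bl\in\C^n$
makes $A$ into a complex, whose differential is left multiplication by
$a_\bl=\sum\lambda_ja_j$. The {\em resonance varieties} of Falk~\cite{Fa} are
\[
\RR^1_k(A)=\{\bl\in\C^n\mid \dim H^1(A,a_\bl)\ge k\}.
\]
Put $\beta=\binom n2-\dim A^2$. We give a short proof of the main result of
Cohen and Suciu \cite[Theorem~5.2]{CS}, in the following form.

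\begin{theo}
There is a neighborhood $U$ of $\bz$ in $\C^n$ such that, for all $k\ge1$ and
all $\bl\in U\setminus\{\bz\}$,
\begin{equation}
\exp(\bl)\in V_k(\A)\iff\bl\in\RR^1_k(A). \tag{$*$}
\end{equation}
Moreover,
\[
\cV_k(\A)=\RR^1_k(A),
\]
except when $\min\{n,\beta\}<k\le\max\{n,\beta\}$, in which case one side is
$\{\bz\}$ and the other is empty.
\end{theo}

The exception concerns only the origin, and it cannot be removed
(Example~\ref{exm:pencil}). It lies outside the range
$1\le k\le\min\{n,\beta\}$ in which \cite{CS} interprets $V_k(\A)$ through
local systems. If one agrees that every cone contains $\bz$, equality holds for
all $k$.

The argument in \cite{CS} starts from the braid monodromy of $\A$, builds a
presentation of $B$, and differentiates at $\bone$. Cohen and Orlik~\cite{CO}
treat all degrees by differentiating a complex obtained from stratified Morse
theory. For a general space, differentiation yields only the inclusion of the
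tangent cone in the resonance variety, see Libgober~\cite{Li}, and the
inclusion may be strict, see~\cite{DPS}. For arrangements, equality is usually
drawn from the comparison theorem of Esnault, Schechtman and
Viehweg~\cite{ESV}, refined in~\cite{STV}; see also~\cite{LY}. That theorem
rests on a normal crossing compactification and on Deligne's work on
logarithmic complexes. A different route, valid far beyond arrangements, passes
through formality and deformation theory. It is due to Dimca, Papadima and
Suciu~\cite{DPS}, and was extended in \cite{DP} and \cite{BW}.

We integrate instead of differentiating. Integration over simplices is a chain
map from $(A,a_\bl)$ to a finite-dimensional complex computing the cohomology
of $M$ with monodromy $\exp(\bl)$, and this map is continuous in $\bl$. Its
mapping cone is exact in the relevant degrees at $\bl=\bz$, hence also for
$\bl$ near $\bz$. This is the whole idea, and it is carried out in
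Proposition~\ref{prop:compare}. The low-degree part of the Orlik-Solomon
theorem needed at $\bl=\bz$ is proved directly in Section~\ref{sec:prelim}.
In Section~\ref{sec:linear} we recover the two corollaries drawn in \cite{CS},
without appeal to Arapura's theorem~\cite{Ar}.

Only the route is offered as new. The statement of
Proposition~\ref{prop:compare} follows from \cite{ESV}, and that of $(*)$ also
from \cite{DPS}. Closest in spirit is the work of Schechtman and
Varchenko~\cite{SV}, who obtained the comparison for generic multiples of a
fixed weight vector. Our chain map is a simplicial form of the hypergeometric
pairing, see Varchenko~\cite{Va}. The idea of studying a local system as a
perturbation of the trivial one goes back at least to Novikov~\cite{Nov}.

\section{Logarithmic Forms and Characteristic Varieties}
\label{sec:prelim}

This section fixes notation and proves two well-known lemmas. We take for
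granted the two facts about $M$ that underlie the definition of $V_k(\A)$:
it has the homotopy type of a connected finite complex, and $H_1(M;\Z)=\Z^n$
has the meridians of the hyperplanes as a basis, see~\cite{OT}.

\subsection{Logarithmic Forms}
For $J\subseteq\{1,\dots,n\}$, let $H_J=\bigcap_{j\in J}H_j$, and let $a_J$ be
the ordered product of the $a_j$, $j\in J$. The algebra $A$ is the exterior
algebra over $\C$ on $a_1,\dots,a_n$, subject to the relations $a_J=0$ if
$H_J=\emptyset$, and $\partial a_J=0$ if $H_J$ is non-empty of codimension less
than $|J|$. Here $\partial$ is the graded derivation with $\partial a_j=1$.

Let $f_j$ be a polynomial of degree one defining $H_j$, and set
$\omega_j=\frac1{2\pi\ii}\,df_j/f_j$. These closed forms satisfy the above
relations. Indeed, in both cases the $df_j$, $j\in J$, are linearly dependent,
so $\omega_J=0$. In the second case, contract this identity with the radial
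vector field centered at a point of $H_J$, on which each $\omega_j$, $j\in J$,
takes the value $1/2\pi\ii$. Thus $a_j\mapsto\omega_j$ extends to an algebra
homomorphism $a\mapsto\omega(a)$ from $A$ to the closed forms on $M$.

\begin{lem}[cf.~\cite{Br}, \cite{OS}]
\label{lem:os}
The map $A^q\to H^q(M;\C)$, $a\mapsto[\omega(a)]$, is bijective for $q\le1$ and
injective for $q=2$.
\end{lem}

\begin{proof}
The first assertion holds because $M$ is connected and the $\omega_j$ are dual
to the meridians.

Identify each codimension two flat with the set $X$ of indices of the
hyperplanes containing it. By the relations, $A^2$ is spanned by the products
$a_ma_j$, where $X$ is such a flat, $m=\min X$, and $j\in X\setminus\{m\}$.
Fix one of these products. Take affine coordinates $(x,y,w)\in
\C\times\C\times\C^{\ell-2}$ with $x=f_m$ and $y=f_j$, centered at a point of
$H_X$ lying on no other hyperplane. For small $\epsilon>0$, the torus
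\[
T=\{|x|=\epsilon,\ |y|=\epsilon^2,\ w=0\}
\]
lies in $M$. If $i\notin X$, then $\omega_i$ is exact on $T$. If
$i\in X\setminus\{j\}$, then $f_i=cx+c'y$ with $c\ne0$, so $\omega_i$ is
cohomologous to $\omega_m$ on $T$. Two distinct flats share at most one index.
Hence $\omega(a_ma_j)$ has integral $1$ over $T$, while the form of every other
spanning product has integral $0$. The classes of the spanning products are
therefore linearly independent.
\end{proof}

\subsection{Fitting Ideals and Local Systems}
For $\bt\in\T$, let $\C_\bt$ be the $\Lambda$-module $\C$ on which $u\in\Z^n$
acts by $\bt^u=t_1^{u_1}\cdots t_n^{u_n}$. We also regard it as a local system
on $M$. If $B$ is presented by a matrix $\Omega\colon\Lambda^p\to\Lambda^r$,
its $k^{\text{th}}$ Fitting ideal is generated by the minors of size $r-k+1$.
These vanish at $\bt$ exactly when the cokernel $B\otimes_\Lambda\C_\bt$ of
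$\Omega(\bt)$ has dimension at least $k$. Passing to duals,
\begin{equation}
\label{eq:fitting}
V_k(\A)=\{\bt\in\T\mid\dim\Hom_\Lambda(B,\C_\bt)\ge k\}.
\end{equation}

\begin{lem}[cf.~\cite{Hir}]
\label{lem:fitting}
A point $\bt\ne\bone$ lies in $V_k(\A)$ if and only if
$\dim H^1(M;\C_\bt)\ge k$. The point $\bone$ lies in $V_k(\A)$ if and only if
$k\le\beta$.
\end{lem}

\begin{proof}
The five-term exact sequence of the regular cover $M'\to M$ reads
\begin{multline*}
0\to H^1(\Z^n;\C_\bt)\to H^1(M;\C_\bt)\to\Hom_\Lambda(B,\C_\bt)\\
\to H^2(\Z^n;\C_\bt)\to H^2(M;\C_\bt).
\end{multline*}
If $\bt\ne\bone$, then $H^*(\Z^n;\C_\bt)=0$ by the K\"unneth formula, since a
non-trivial rank one local system on a circle is acyclic. So
$\Hom_\Lambda(B,\C_\bt)\cong H^1(M;\C_\bt)$. If $\bt=\bone$, the first map is
bijective, and the last is the cup product
$\bigwedge^2H^1(M;\C)\to H^2(M;\C)$. By Lemma~\ref{lem:os}, its kernel has
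dimension $\beta$, and hence so does $\Hom_\Lambda(B,\C_\bone)$. Now
apply~\eqref{eq:fitting}.
\end{proof}

\section{Integration and the Tangent Cone}
\label{sec:main}

In this section we compare $(A,a_\bl)$ with the twisted cochains of $M$, and
deduce the Theorem. We write $\exp(\bl)=(e^{\lambda_1},\dots,e^{\lambda_n})$.

\subsection{Twisted Cochains}
Choose a finite simplicial complex $K$ and a homotopy equivalence $K\to M$.
We may assume that this map is affine on each simplex. Indeed, $K$ is compact
and $M$ is open in $\C^\ell$, so after a fine subdivision the map is homotopic
in $M$, along straight lines, to its affine interpolation. Let $K'$ be the
induced $\Z^n$-cover of $K$. It maps equivariantly to $M'$, so forms on $M'$
can be integrated over simplices of $K'$.

The groups $H^*(M;\C_\bt)$ are computed by the simplicial cochains $c$ on $K'$
that satisfy
\begin{equation}
\label{eq:equivariant}
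c(u\cdot\sigma)=\bt^u\,c(\sigma)\qquad\text{for all }u\in\Z^n.
\end{equation}
Fix an oriented lift to $K'$ of each simplex of $K$. Evaluation on these lifts
identifies the space of such $q$-cochains with a finite-dimensional vector
space $C^q$ independent of $\bt$. The coboundary
$\delta_\bt\colon C^q\to C^{q+1}$ is then a matrix of Laurent polynomials
in $\bt$.

\begin{prop}
\label{prop:compare}
For all $\bl$ in a neighborhood $U$ of $\bz$, we have
\[
H^1(A,a_\bl)\cong H^1(M;\C_{\exp(\bl)}).
\]
\end{prop}

\begin{proof}
On $M'$, the form $\omega_j$ has a primitive $z_j$, and
$z_j(u\cdot x)=z_j(x)+u_j$ for $u\in\Z^n$. Put $\bt=\exp(\bl)$ and
$\Phi_\bl=e^{\lambda_1z_1+\dots+\lambda_nz_n}$. Then
\[
\Phi_\bl(u\cdot x)=\bt^u\,\Phi_\bl(x)
\qquad\text{and}\qquad
d\Phi_\bl=\Phi_\bl\,\omega(a_\bl).
\]
For $a\in A^q$ and an oriented $q$-simplex $\sigma$ of $K'$, define
\[
I_\bl(a)(\sigma)=\int_\sigma\Phi_\bl\,\omega(a).
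\]
By the first identity, $I_\bl(a)$ satisfies~\eqref{eq:equivariant}. So we have
linear maps $I_\bl\colon A^q\to C^q$, whose matrices are continuous in $\bl$.
By the second identity, $d(\Phi_\bl\,\omega(a))=\Phi_\bl\,\omega(a_\bl a)$, and
Stokes' formula gives
\[
\delta_\bt I_\bl(a)=I_\bl(a_\bl a).
\]

Thus $I_\bl$ is a chain map. Its mapping cone $P_\bl$ has terms
$P^q=A^{q+1}\oplus C^q$, independent of $\bl$, and differentials
$D^q_\bl(a,c)=(-a_\bl a,\ I_\bl(a)+\delta_\bt c)$. It fits into a long exact
sequence
\[
\cdots\to H^{q-1}(P_\bl)\to H^q(A,a_\bl)\xrightarrow{I_\bl}H^q(M;\C_\bt)
\to H^q(P_\bl)\to\cdots.
\]
At $\bl=\bz$ we have $\Phi_\bz=1$, and the middle arrow is the map of
Lemma~\ref{lem:os}. That lemma therefore gives $H^0(P_\bz)=H^1(P_\bz)=0$. Now
\[
\dim H^q(P_\bl)=\dim P^q-\rank D^q_\bl-\rank D^{q-1}_\bl,
\]
and the rank of a matrix cannot drop under a small perturbation. Hence
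$H^0(P_\bl)=H^1(P_\bl)=0$ for all $\bl$ near $\bz$. For these $\bl$, the exact
sequence shows that $I_\bl$ induces an isomorphism on $H^1$.
\end{proof}

\subsection{Tangent Cones}
Recall that the tangent cone at $\bone$ of a subvariety $V\subseteq\T$ is the
set of all limits $\lim c_m(\bt_m-\bone)$, where $c_m\in\C$, $\bt_m\in V$, and
$\bt_m\to\bone$; see \cite[Chapter~9, \S7]{CLO}. It is empty if
$\bone\notin V$. Note also that $\RR^1_k(A)$ is closed, being defined by a rank
condition, and is stable under multiplication by $\C^*$. In particular, it
contains $\bz$ unless it is empty.

\begin{proof}[Proof of the Theorem]
Shrink $U$ so that $\exp$ maps it homeomorphically onto a neighborhood of
$\bone$. Proposition~\ref{prop:compare} and Lemma~\ref{lem:fitting} then
give~$(*)$. As for the base points, $\bz\in\RR^1_k(A)$ if and only if $k\le n$,
while $\bone\in V_k(\A)$ if and only if $k\le\beta$.

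Suppose that both of these inequalities hold, or that neither does. Then $(*)$
holds on all of $U$. Since $(e^\lambda-1)/\lambda\to1$ as $\lambda\to0$, the
cone $\cV_k(\A)$ consists of the limits $\lim c_m\bl_m$, where
$\bl_m\in\RR^1_k(A)$ and $\bl_m\to\bz$. As $\RR^1_k(A)$ is a closed cone, the
set of these limits is $\RR^1_k(A)$ itself.

Suppose that exactly one inequality holds; this is the exceptional range. Then
one of the closed sets $V_k(\A)$ and $\RR^1_k(A)$ misses a neighborhood of its
base point. By~$(*)$, the base point of the other is isolated in it. So one of
the cones $\cV_k(\A)$ and $\RR^1_k(A)$ is empty, and the other is $\{\bz\}$.
\end{proof}

\begin{exm}
\label{exm:pencil}
For three lines through the origin of $\C^2$, we have $n=3$, $\dim A^2=2$, and
$\beta=1$. The variety $V_1(\A)=\{t_1t_2t_3=1\}$ has tangent cone
$\RR^1_1(A)=\{\lambda_1+\lambda_2+\lambda_3=0\}$. For $k=2$ and $k=3$, on the
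other hand, $V_k(\A)=\emptyset$ and $\RR^1_k(A)=\{\bz\}$.
\end{exm}

\begin{rem}
The full theorem of \cite{Br} and \cite{OS} says that the map of
Lemma~\ref{lem:os} is bijective in every degree. Granting this, $P_\bz$ is
acyclic, and the same proof gives
$H^q(A,a_\bl)\cong H^q(M;\C_{\exp(\bl)})$ for all $q$ and all small $\bl$. This
recovers the tangent cone theorem of \cite{CO} for the cohomology support loci
in all degrees.
\end{rem}

\section{Components Through the Identity}
\label{sec:linear}

The proof of the Theorem is complete. Since $(*)$ describes germs, and not only
tangent cones, it also yields the two consequences obtained in \cite{CS} with
the help of \cite{Ar}, the first of which was conjectured by Falk~\cite{Fa}.
The deduction is that of Dimca, Papadima and Suciu \cite[\S4]{DPS}. Let
$\check V_k(\A)$ be the union of the irreducible components of $V_k(\A)$ that
contain $\bone$.

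\begin{cor}
The variety $\RR^1_k(A)$ is a finite union of linear subspaces defined over
$\Q$. The variety $\check V_k(\A)$ is a finite union of subtori, and is
determined by $L(\A)$.
\end{cor}

\begin{proof}
If $k>\min\{n,\beta\}$, then $\RR^1_k(A)\subseteq\{\bz\}$, and
$\check V_k(\A)$ is $\{\bone\}$ or empty, according as $k\le\beta$ or
$k>\beta$. So assume that $k\le\min\{n,\beta\}$. By $(*)$ and analytic
continuation in $s$,
\[
\RR^1_k(A)=\{\bl\in\C^n\mid\exp(s\bl)\in V_k(\A)\text{ for all }s\in\C\}.
\]
Let $p=\sum c_u\bt^u$ be one of finitely many Laurent polynomials defining
$V_k(\A)$. Distinct exponential functions are linearly independent. Hence
$p(\exp(s\bl))=\sum c_ue^{s\,u\cdot\bl}$ vanishes for all $s$ if and only if the
support of $p$ can be partitioned into blocks, on each of which $u\cdot\bl$ is
constant and the $c_u$ sum to zero. It follows that $\RR^1_k(A)$ is a finite
union of rational subspaces $S_i$.

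Each $\exp(S_i)$ is a connected algebraic subtorus of $\T$ contained in
$V_k(\A)$. By $(*)$, these subtori cover a neighborhood of $\bone$ in
$V_k(\A)$. Such a neighborhood meets every component through $\bone$ in a
Zariski dense subset. Thus
$\check V_k(\A)=\bigcup\exp(S_i)=\exp(\RR^1_k(A))$, and the right side depends
only on $L(\A)$.
\end{proof}

\end{document}
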